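# Weakly persistent centers and isochronous centers of cubic systems through their homogeneous parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Cao and Yu classified the weakly persistent centers and the weakly persistent isochronous centers of the general complex cubic system, using computer decompositions of polynomial ideals. We prove the isochronous classification in full and by hand, without using the center classification. We also give a short proof that all their center conditions are sufficient. The necessity of the center conditions is proved only when the quadratic part is a generic Hamiltonian or a generic reversible one, so the center classification is not reproved in full.

**Keywords:** weakly persistent center; isochronous center; complex cubic system; linearization.

## 1. Introduction

The center problem is solved for quadratic systems and for systems with homogeneous cubic nonlinearities [5], but not for general cubic systems. Cima, Gasull and Medrado [4] introduced centers that survive every rescaling of the nonlinear part. Chen, Romanovski and Zhang [2] carried this notion over to complex systems, and Mencinger et al. [8] studied its linearizable version. In the weakly persistent setting, both papers treat subfamilies of the system

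$$
\begin{aligned}
\dot z&=z+\varepsilon(az^2+uzw+Aw^2+Cz^3+Sz^2w+Uzw^2+Ew^3),\\
\dot w&=-w-\varepsilon(bw^2+vzw+Bz^2+Dw^3+S'zw^2+Vz^2w+Fz^3).
\end{aligned}\tag{1.1}
$$

The origin is a *weakly persistent center* if, for every $\varepsilon$, there is an analytic first integral $zw+O(3)$. It is a *weakly persistent isochronous center* if (1.1) is analytically linearizable for every $\varepsilon$.

Li, Liu, Cao and Yu [6] treated the whole family. In their notation,

$$(a,u,A,C,S,U,E)=(a_{20},a_{11},a_{02},a_{30},a_{21},a_{12},a_{03}),$$

and $(b,v,B,D,S',V,F)$ are the corresponding $b_{ij}$. Their two main results are the center conditions $\mathrm F_{01}$–$\mathrm F_{28}$ [6, Theorem 3.1] and the isochronicity conditions $\mathrm I_{01}$–$\mathrm I_{21}$ [6, Theorem 4.1]. The first rests on a computer decomposition of seven singular point quantities. The second uses the first, together with a further decomposition of seven pairs of linearization quantities.

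Our starting point is that the quadratic and cubic parts must each have the property on its own. For isochronicity, Christopher and Rousseau [3] list the possibilities, and nine short formulas decide which pairs are compatible. This proves [6, Theorem 4.1] completely.

For [6, Theorem 3.1] we prove sufficiency completely and necessity only in part. **The remaining necessity statements, including the whole case $u=v=0$ with a non-Hamiltonian quadratic part, still depend on the computation in [6].** No result of [6] is used in our proofs. Constructions adapted from it are credited where they occur.

Section 2 collects the tools. Sections 3 and 4 deal with centers and isochronous centers, respectively, and Section 5 concludes.

## 2. Preliminaries

### 2.1. Singular point quantities and linearization quantities

Write (1.1) as $X_0+\varepsilon(X_2+X_3)$. Then

$$
\begin{aligned}
X_2(z^iw^j)={}&(ia-jv)z^{i+1}w^j+(iu-jb)z^iw^{j+1}+iAz^{i-1}w^{j+2}-jBz^{i+2}w^{j-1},\\
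X_3(z^iw^j)={}&(iC-jV)z^{i+2}w^j+(iU-jD)z^iw^{j+2}+(iS-jS')z^{i+1}w^{j+1}\\
&+iEz^{i-1}w^{j+3}-jFz^{i+3}w^{j-1}.
\end{aligned}
$$

We seek an eigenfunction $\Phi=\sum p_{ij}z^iw^j$ with leading term $z$, $w$ or $zw$ and eigenvalue $\lambda=1,-1$ or $0$. Let $r_{ij}$ be the coefficient of $z^iw^j$ in $(X_2+X_3)\Phi$. Beyond the leading term, put

$$
p_{ij}=\frac{r_{ij}}{\lambda+j-i}\quad(i-j\ne\lambda),\qquad p_{ij}=0\quad(i-j=\lambda).\tag{2.1}
$$

The obstructions are the $r_{ij}$ with $i-j=\lambda$. Denote their parts of degree $m$ in $X_2$ and degree $n$ in $X_3$ by $L^+_{m,n}$, $L^-_{m,n}$ and $g_{m,n}$, respectively.

The degree $i+j$ determines $m+2n$, and the power of $\varepsilon$ determines $m+n$. Formal first integrals and formal linearizations can be replaced by analytic ones [1, 7]. Hence the origin is a weakly persistent center exactly when all $g_{m,n}$ vanish, and is isochronous exactly when all $L^\pm_{m,n}$ vanish. This has four consequences.

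- Both properties are Zariski closed, so generic members of a family suffice for proving them.
- Both are preserved by diagonal scalings of $(z,w)$ and by $(X_2,X_3)\mapsto(sX_2,tX_3)$. In particular, they pass to $X_0+X_2$ and $X_0+X_3$.
- Both are preserved by the exchange of the two coefficient sets, which we denote by $*$. Moreover, $L^-_{m,n}=-(L^+_{m,n})^*$.
- Give $a,v$ weight $1$, $C,V$ weight $2$, $B$ weight $3$ and $F$ weight $4$. Give the exchanged letters the opposite weights, and $S,S'$ weight $0$. Then every monomial of every obstruction has weight zero.

Note that $L^+_{0,1}=S$ and $g_{0,1}=S-S'$.

### 2.2. Systems with homogeneous nonlinearities

**Theorem 2.1** (Christopher–Rousseau [3]). *Up to exchange and scaling, $X_0+X_2$ is linearizable if and only if one of the following holds:*

- **Q1:** $b=u=A=0$.
- **Q2:** $u=v=A=0$.
- **Q3:** $a=v=A=0$, $b=-2u$.
- **Q4:** $A=B=0$, $u=-b$, $v=-a$.
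- **Q5:** $a=b=1$, $u=v=-\frac67$, $A=B=\frac37$.
- **Q6:** $a=b=1$, $u=v=-\frac25$, $A=B=-\frac35$.

*Up to exchange, $X_0+X_3$ is linearizable if and only if $S=S'=0$ and one of the following holds:*

- **K1:** $C=V=F=0$.
- **K2:** $U=V=E=F=0$.
- **K3:** $E=F=0$, $U=-D$, $V=-C$.
- **K4:** $C=V=E=0$, $U=-D/3$.
- **K5:** $CD\ne0$, $7U=-3D$, $7V=-3C$, $49EF=16CD$, $EC^2=FD^2$.

**Theorem 2.2** (Sadovskii, Dulac; see [5, Theorems 14 and 15]). *The field $X_0+X_3$ has a center if and only if $S=S'$ and one of the following holds:*

1. $V=3C$ *and* $U=3D$;
2. $3V+C=3U+D=S=9EF-4CD=0$;
3. $CU=DV$, $EC^2=FD^2$, $ECV=FDU$ *and* $EV^2=FU^2$.

*The field $X_0+X_2$ has a center if $2u+b=2v+a=4AB-ab=0$.*

### 2.3. Criteria for sufficiency

We use three standard facts.

1. An inverse integrating factor that is nonzero at the origin gives a center.
2. A saddle $\dot x=yf(x,y^2)$, $\dot y=g(x,y^2)$ is a center, because $d(y^2)/dx=2g/f$ is regular. We call such a system reversible.
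3. A center with one linearizing coordinate $Z$ is linearizable. Indeed, the first integral $H$ vanishes on the invariant curve $Z=0$, and $H/Z$ is the other coordinate.

All families below are stable under $(X_2,X_3)\mapsto(sX_2,tX_3)$, up to diagonal scaling and limits. We may therefore take $\varepsilon=1$.

## 3. Weakly persistent centers

Throughout this section, $S'=S$, $x=z+w$ and $y=z-w$.

### 3.1. Sufficiency of the center conditions

**Theorem 3.1.** *Each of the conditions $\mathrm F_{01}$–$\mathrm F_{28}$ of [6], with $S=S'$, gives a weakly persistent center.*

*Proof.* By exchange, we need only the (a) versions of the conditions.

**Immediate cases.** Condition $\mathrm F_{01}$ is Hamiltonian, and $\mathrm F_{02}$ is reversible in $(x,y)$ after scaling. Conditions $\mathrm F_{09}$ and $\mathrm F_{28}$ are covered by Theorem 2.2.

Under $\mathrm F_{06}$ all coefficients of positive weight vanish. The $g_{m,n}$ then depend on $S$ alone, and so they vanish.

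Conditions $\mathrm F_{07},\mathrm F_{08},\mathrm F_{19},\mathrm F_{20},\mathrm F_{21},\mathrm F_{27}$ coincide with $\mathrm I_{03},\mathrm I_{05},\mathrm I_{10},\mathrm I_{12},\mathrm I_{14},\mathrm I_{16}$. These are linearized in Section 4 without using the present theorem.

**Condition $\mathrm F_{03}$.** Here $u=v=E=F=S=0$, $U=-D$ and $V=-C$. If

$$p^2-ap+qB+C=q^2-bq+pA+D=0,$$

then the line $1+pz+qw$ is invariant with cofactor $pz-qw+Cz^2-Dw^2$. Generically there are three noncollinear solutions $(p,q)$, as the case $A=B=0$ shows. Their cofactors span $\langle z,w,Cz^2-Dw^2\rangle$. This space contains the divergence, so there is a Darboux integrating factor.

**Conditions $\mathrm F_{04},\mathrm F_{05}$.** In the first, $A=B=E=F=0$, $(u,v)=t(b,a)$ and $(U,V)=(2t-1)(D,C)$. As in [6], for $t\ne0$ a first integral is

$$zw\,(1+az+bw+Cz^2+Dw^2+Szw/t)^{t-1}.$$

The case $t=0$ is a limit of these, and $\mathrm F_{05}$ is the limit $t\to\infty$.

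**Conditions $\mathrm F_{12}$–$\mathrm F_{18}$ and $\mathrm F_{22}$–$\mathrm F_{26}$.** Take a generic member and replace $z$ by $rz$, where $r^2=C/D$, or $r^2=V/U$ if $C=D=0$. Substitution gives $u=v=0$, $C=D$, $U=V$, $E=F$, $S\neq0$ and

$$bS=(C+V)A+BE,\qquad aS=(C+V)B+AE.\tag{3.1}$$

For a suitable sign of $r$, only four types occur.

| Type | Relations | Conditions |
|---|---|---|
| 1 | $V=0,\ S=E$ | $\mathrm F_{13},\mathrm F_{14},\mathrm F_{25}$ |
| 2 | $V=-C,\ S=-E$ | $\mathrm F_{16},\mathrm F_{23}$ |
| 3 | $V=6E-3C,\ S=5E-2C$ | $\mathrm F_{12},\mathrm F_{15},\mathrm F_{18},\mathrm F_{22},\mathrm F_{26}$ |
| 4 | $C=0,\ V=-2E,\ S=-3E$ | $\mathrm F_{17},\mathrm F_{24}$ |

*Type 1.* Write $C=\mu^2+\nu^2$ and $E=\mu\nu$, and put $\xi=\mu z+\nu w$, $\eta=\nu z+\mu w$. By (3.1),

$$X_2\xi=\theta\xi X_0\xi,\qquad X_3\xi=\xi^2X_0\xi,\qquad \theta=(\mu B+\nu A)/E.$$

The same identities hold for $\eta$ with $\theta'=(\nu B+\mu A)/E$. Let $\kappa=C/2E$; generically $\kappa^2\neq1$. Up to a constant factor, the system is

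$$\dot\xi=(\kappa\xi-\eta)f,\quad \dot\eta=(\xi-\kappa\eta)g,\qquad f=1+\theta\xi+\xi^2,\quad g=1+\theta'\eta+\eta^2.$$

Choose $p,q$ with $\kappa p+q=\kappa\theta$ and $p+\kappa q=\kappa\theta'$. The conic $1+p\xi+q\eta+\kappa\xi\eta$ has cofactor $\kappa(f-g)$. Its product with $fg$ is therefore an inverse integrating factor.

*Types 2–4.* In each of these $S=C+V-E$, and (3.1) gives

$$\dot x=y\Delta,\qquad \dot y=xQ+cxy+(\beta+nx)y^2.$$

Here $\Delta=1+\alpha x+dx^2$, $Q=1+\beta x+fx^2$, and

$$d=C-E,\qquad 2f=C+V,\qquad 2n=C+2E-V,\qquad f\alpha=E\beta.$$

It follows that $(\beta+nx)Q-Q'\Delta=\gamma x+f(n-2d)x^3$ for a constant $\gamma$. In type 2 we have $f=0$, and in type 3 we have $n=2d$. In both, $\eta=y/Q$ separates the variables:

$$\dot x=\eta Q\Delta,\qquad \dot\eta=x(1+c\eta+\gamma\eta^2).$$

In type 4, $\beta+nx=-\Delta'$ and $Q(x)=\Delta(-x)$. Hence $\ddot x=x(Q\Delta+c\dot x)$, which is reversible.

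**Conditions $\mathrm F_{10},\mathrm F_{11}$.** Scale to $a=b=1$ and put $j=C+D$, $h=C-D$. As observed in [6], $\mathrm F_{10}$ gives the reversible equation

$$\ddot y=y+\tfrac52y\dot y+(j-\tfrac34)y^3+\tfrac34h^2y^5.$$

Under $\mathrm F_{11}$ we have $j=rh$ with $r^2=3$, and

$$
\begin{aligned}
\dot x&=y+\tfrac34xy+\tfrac j4(3x^2y+y^3)+\tfrac{3h}2xy^2,\\
\dot y&=x+\tfrac34x^2+\tfrac12y^2+\tfrac{3j}4(x^3-xy^2)-\tfrac h2y^3.
\end{aligned}
$$

The function $\xi=(3x+ry)/8$ satisfies

$$\dot\xi/r=\xi+\tfrac43\xi^2+\tfrac{16j}9\xi^3-\tfrac14x(1+\xi).$$

Put $\sigma=\xi/(1+\xi)$ and $d\tau=r(1+\xi)^2dt$. Eliminating $x$ gives

$$\sigma''=-\tfrac73\sigma\rho\,\sigma'+\tfrac13\sigma(1-\sigma^2)\rho^2,\qquad \rho=1+(\tfrac{16j}3-1)\sigma^2.$$

This equation is reversible. ∎

### 3.2. A partial converse

**Proposition 3.2.** *Suppose that the origin is a weakly persistent center.*

**(a)** *If $u=2b$, $v=2a$ and $(AB-3ab)(a^3A-b^3B)\neq0$, then $\mathrm F_{01}$ holds.*

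**(b)** *If $a=b$, $u=v$, $A=B$ and*

$$u(a+A+u)(3A+u-a)(2a-u)(5A+3u-a)\ne0,$$

*then $\mathrm F_{02}$, $\mathrm F_{04}$ or $\mathrm F_{05}$ holds.*

*Proof.* Let $X=X_0+X_2$, with first integral $H$ and integrating factor $\mu$. Write $f\sim0$ if $f=Xg$ for a formal series $g$.

By (2.1), $X+tX_3$ has a formal first integral $H+tH_1+t^2H_2+\cdots$, and hence a formal integrating factor. Comparing powers of $t$, as in the usual successive Melnikov argument, gives

$$\operatorname{div}X_3+X_3\log\mu\sim0,\qquad XH_1=-X_3H,\qquad X_3H_1\sim0.\tag{3.2}$$

**(a)** Here $\mu=1$ and $H=zw+\varphi$, with $\varphi=az^2w+bzw^2+(Bz^3+Aw^3)/3$. Define a linear functional by $G(z^iw^j)=\delta_{ij}\,i!\,(-s)^{-i}$. The formal Gaussian integral $q\mapsto G(qe^{s\varphi})$ obeys integration by parts, so it annihilates the image of $X$.

Apply it to $q=\operatorname{div}X_3=(3C-V)z^2-(3D-U)w^2$. The terms $q\varphi^2$ and $q\varphi^4$ give $(3C-V)m_k=(3D-U)m_k^*$ for $k=2,4$, where

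$$m_2=b^2+\tfrac23aA,\qquad m_4=4ab^3+4a^2bA+\tfrac43b^2AB+\tfrac49aA^2B.$$

Since $m_4m_2^*-m_4^*m_2=\frac49(AB-3ab)(b^3B-a^3A)\neq0$, we get $V=3C$ and $U=3D$.

**(b)** Put $\alpha=a-A$, $\beta=(a+A+u)/2$, $\gamma=\beta-u$ and $\delta=2a-u$. With $N=1+\alpha x$ and $M=1+\beta x$,

$$X=yN\partial_x+(xM+\gamma y^2)\partial_y,\qquad N\mu'(x)=-\delta\mu(x).$$

By hypothesis, $u\beta(\beta-\alpha)\delta\ne0$.

*Claim.* Let $N\omega'=\kappa\omega$, with $\kappa$ constant and $\omega(0)=1$. If $i\ge1$, $j\geq 0$ and $(c_1x^2+c_2y^2)x^iy^{2j}\omega\sim0$, then $c_1=c_2=0$.

For a polynomial $R(x)$,

$$X\Big(\frac{y^m\omega R}{M^n}\Big)=\frac{mxy^{m-1}\omega R}{M^{n-1}}+\frac{y^{m+1}\omega\widetilde R}{M^{n+1}},\qquad \widetilde R=NMR'+\big((m\gamma+\kappa)M-n\beta N\big)R.\tag{3.3}$$

Suppose that the first term on the right is $\sim0$, with $m$ odd and $n\geq1$. We show that $R(-1/\beta)=0$.

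The monomial $y^{m+1}$ has a nonzero resonant part, so $\widetilde R(0)=0$. Thus $\widehat R=\widetilde R/x$ satisfies the same hypothesis with $(m+2,n+2)$, and $\deg\widehat R\le\deg R$. Iterating, we have as $m\to\infty$

$$x\widehat R=m\big(-u+\beta(\gamma-\alpha)x\big)R+O(\|R\|),\qquad \|\widehat R\|=O(m\|R\|).$$

Since $u\ne0$, the constant term of $R$ is $O(\|R\|/m)$ along the sequence. Suppose the same bound holds for the coefficient of $x^{l-1}$. Then that coefficient of $\widehat R$ is $O(\|R\|)$, and the displayed relation gives the bound for the coefficient of $x^l$.

Hence $\|R\|=O(\|R\|/m)$, and the sequence reaches $0$. Each step multiplies $R(-1/\beta)$ by $n\beta(\beta-\alpha)\neq0$, so $R(-1/\beta)=0$.

Now use (3.3) with $R=c_1x^{i+1}$, $m=2j+1$ and $n=1$ to raise the power of $y$ in the $c_1$ term. The statement just proved gives $c_1=0$, and then $c_2=0$. This proves the claim.

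*First order.* Write $X_3=X^++X^-$, where

$$
\begin{aligned}
X^+&=y(dx^2+ey^2)\partial_x+x(fx^2+ny^2)\partial_y,\\
X^-&=(p_1x^3+p_2xy^2)\partial_x+(p_3x^2y+p_4y^3)\partial_y.
\end{aligned}
$$

The equality $S=S'$ means $3p_1+p_3=p_2+3p_4=:g$. Take the part of the first relation in (3.2) that is even in $y$, and subtract $gX(xy/N)$. This gives

$$\big[((\alpha-\beta)g-\delta p_1)x^2+((\alpha-\gamma)g-\delta p_2)y^2\big]x/N\sim0.$$

By the claim both coefficients vanish. Equivalently, $X^-=cT(X_2)$ for a constant $c$, where $T(Y)=[Y,xX_0]-yY$. If $c=0$, then $\mathrm F_{02}$ holds. Assume $c\ne0$.

*Second order.* Since $T(X_0)=0$, we have $X^-=cT(X)$. The odd part of $H_1$ is therefore $-cxX_0H$, and its even part $H_1^+$ satisfies $XH_1^+=-X^+H$. The even part of the last relation in (3.2) becomes $T(X^+)H\sim0$. Expanding,

$$T(X^+)H=-\mu x^2y^2(\kappa_1x^2+\kappa_2y^2)+X\big(\mu(e-n)x^2y^3-\mu(f-d)x^4y\big),$$

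where

$$\kappa_1=\delta(f-d)+2(d+n)(\alpha-\beta),\qquad \kappa_2=\delta(n-e)-2\gamma(d+n).$$

The claim gives $\kappa_1=\kappa_2=0$. In the original coefficients, this says that for some $l_1\ne l_2$

$$
\begin{aligned}
(C,V)&=l_1(a+A,\,3A+2u-a),& F&=A(3l_1-l_2),\\
(D,U)&=l_2(a+A,\,3A+2u-a),& E&=A(3l_2-l_1),
\end{aligned}
$$

with $S$ arbitrary. The hypotheses $2a\neq u$ and $5A+3u\ne a$ exclude the first two alternatives of Theorem 2.2. The third gives $A(l_1-l_2)^3=0$, so $A=0$. This is $\mathrm F_{04}$ if $a\ne0$ and $\mathrm F_{05}$ if $a=0$. ∎

## 4. Weakly persistent isochronous centers

The following is [6, Theorem 4.1].

**Theorem 4.1.** *The origin of (1.1) is a weakly persistent isochronous center if and only if $S=S'=0$ and one of the following conditions holds. A label in parentheses denotes the exchanged condition, which is also allowed.*

| Label | Condition |
|---|---|
| $\mathrm I_{01}$ ($\mathrm I_{02}$) | $a=v=B=C=V=F=0$ |
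| $\mathrm I_{03}$ ($\mathrm I_{04}$) | $u=v=A=D=U=E=0$ |
| $\mathrm I_{05}$ | $u=v=A=B=U=V=E=F=0$ |
| $\mathrm I_{06}$ ($\mathrm I_{07}$) | $u=v=A=E=F=0,\ U=-D,\ V=-C$ |
| $\mathrm I_{08}$ ($\mathrm I_{09}$) | $a=v=A=B=U=V=E=F=0,\ b=2u$ |
| $\mathrm I_{10}$ ($\mathrm I_{11}$) | $a=v=A=D=U=E=F=0,\ b=-2u,\ V=-2C$ |
| $\mathrm I_{12}$ ($\mathrm I_{13}$) | $a=v=A=B=C=V=D=U=E=0,\ b=-3u$ |
| $\mathrm I_{14}$ ($\mathrm I_{15}$) | $a=v=A=B=C=V=E=0,\ b=3u,\ D=-3U$ |
| $\mathrm I_{16}$ ($\mathrm I_{17}$) | $a=b=u=v=A=C=V=E=F=0,\ D=-2U$ |
| $\mathrm I_{18}$ | $A=B=E=F=0,\ (u,v,U,V)=-(b,a,D,C),\ Cb^2=Da^2$ |
| $\mathrm I_{19}$, $\mathrm I_{20}$ | $X_3=0$, and $X_2$ scales to Q5 or Q6, respectively |
| $\mathrm I_{21}$ | $X_2=0$, and K5 holds |

*Proof.* We begin with necessity. We have $S=S'=0$, and both $X_2$ and $X_3$ appear in Theorem 2.1.

**The quantities needed.** Recursion (2.1) gives

$$
\begin{aligned}
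L^+_{2,1}={}&C(2u^2-ub+\tfrac23aA+\tfrac83vA)+V(2u^2+\tfrac23aA+2vA)+\tfrac1{12}AF(31u-2b)\\
&+U(2v^2+av+3uB)+uBD+\tfrac14BE(2a+9v).
\end{aligned}\tag{4.1}
$$

If $C=V=F=0$, or if $b=u=A=aE=vE=0$, then $L^+_{2,2}=-B\Lambda^+$ and $L^-_{2,2}=B\Lambda^-$, where

$$
\begin{aligned}
\Lambda^+&=\tfrac23aU(D+U)+\tfrac16vU(21D+37U)+\tfrac5{36}BE(15D+23U),\\
\Lambda^-&=\tfrac1{12}a(D+U)(U-9D)+\tfrac1{24}v(63D^2+184DU+121U^2)+\tfrac59BE(6D+5U).
\end{aligned}\tag{4.2}
$$

The other seven formulas are these.

| No. | Hypothesis | Value |
|---|---|---|
| (4.3) | $u=v=A=B=0$ | $L^+_{2,2}=\frac14a^2E(C+V)+ab\big(5U(C+V)+\frac{19}5EF\big)$ |
| (4.4) | $b=u=A=B=0$, $a=-3v$, K4\* | $L^+_{2,2}=-3v^2CE$ |
| (4.5) | none | the terms of $L^-_{4,1}$ containing $E$ but not $B$ sum to $\frac12Ev^2(a^2-9v^2)$ |
| (4.6) | $a=b=u=v=A=E=0$ | $L^+_{2,3}=\frac53B^2U\Pi$ and $L^-_{2,3}=-\frac13B^2(3D+4U)\Pi$, where $\Pi=(D+U)(D+2U)$ |
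| (4.7) | $a=u=v=A=0$, K4\* | $L^+_{2,3}=\frac5{12}B^2CE^2$ |
| (4.8) | $b=u=v=A=B=0$, K4 | $L^+_{2,4}=\frac4{135}a^2D^3F$ |
| (4.9) | $a=v=A=0$, $X_3=Ew^3\partial_z$ | $L^+_{4,3}=\frac{385}{72}B^4E^3$ |

The value in (4.9) also appears in the supplement to [6]. The weight rule removes most letters, so each formula involves only a small array of the $p_{ij}$. For example, the first formula in (4.6) comes from

$$p_{12}=\tfrac U2,\quad p_{14}=\tfrac{U(U-2D)}8,\quad p_{16}=\tfrac{U(U-2D)(U-4D)}{48},\quad p_{31}=BU,\quad p_{33}=\tfrac52BU^2,$$

$$p_{35}=\tfrac{BU(59U^2-54UD-8D^2)}{24},\quad p_{50}=\tfrac14B^2U,\quad p_{52}=\tfrac{25}8B^2U^2,$$

together with $L^+_{2,3}=-5Bp_{35}+(5U-2D)p_{52}$.

We go through the quadratic types. In each case, the first two equations are (4.1) and its exchange.

**Case 1: Q2.** The equations are $aBE=0$ and $bB(D+U)=0$.

*Let $B=0$.* This class is stable under exchange. Types K1, K2 and K3 give $\mathrm I_{04}$, $\mathrm I_{05}$ and $\mathrm I_{06}$.

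For K4 we may assume $DF\ne0$, since otherwise K1 or K1\* holds. Then (4.3)\* gives $b=0$ and (4.8) gives $a=0$, so $\mathrm I_{14}$ holds.

For K5, scale to $C=D=7$ and $E=F=4$. Then (4.3) and its exchange give $a(5a+b)=b(5b+a)=0$. Thus $a=b=0$, which is $\mathrm I_{21}$.

*Let $B\ne0$ and $E=0$.* If $D=U=0$, we have $\mathrm I_{03}$. If $U=-D\neq0$, the type is K1 or K3, and we have $\mathrm I_{06}$.

If $D+U\neq0$, then $b=0$, (4.2) gives $a=0$, and (4.6) gives $D=-2U$. This forces K1, so $\mathrm I_{16}$ holds.

*Let $BE\ne0$.* Then $a=0$, and the type is K1, K4\* or K5. In type K5 we also have $b=0$. So (4.2) applies to both K1 and K5, and gives $D=U=0$.

Hence K4\* holds in every case. Now (4.7) gives $C=0$, and (4.9) gives a contradiction.

**Case 2: Q1 with $v\ne0$.** Scale to $v=1$. The equations are

$$(2+a)U+\tfrac14(2a+9)BE=0,\qquad (2-a)D+2U+\tfrac1{12}(31-2a)BE=0.$$

*Let $E=0$.* If $D=U=0$, we have $\mathrm I_{02}$. Otherwise there are two possibilities.

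- If $U=0$ and $a=2$, then $\Lambda^-=\frac98D^2$, so $B=0$. The type is K1 or K2, and $\mathrm I_{09}$ holds.
- If $U=-2D$ and $a=-2$, then $\Lambda^+=15D^2$, so $B=0$. The type is K1, and $\mathrm I_{11}$ holds.

*Let $E\ne0$.* By weights, $B$ does not occur in $L^-_{4,1}$, and (4.5) gives $a=\pm3$.

Suppose $B\ne0$. Then $(D,U,BE)$ is $\kappa(7,-9,12)$ for $a=3$ and $\kappa(-11,9,12)$ for $a=-3$, with $\kappa\neq0$. The type must be K1, and $\Lambda^+$ equals $145\kappa^2$ or $259\kappa^2$. This is impossible.

Thus $B=0$, so $D=U=0$ and K4\* holds. For $a=3$ this is $\mathrm I_{15}$. For $a=-3$, (4.4) gives $C=0$, which is $\mathrm I_{13}$.

**Case 3: Q3.** We may assume $uB\neq0$, since the other members have been treated. The equations are

$$u(4C+2V)+B(D+3U)=0,\qquad U=-2D.$$

If $D\neq0$, the type is K1, which contradicts the first equation. So $D=U=0$ and $V=-2C$.

If $E\neq0$, Theorem 2.1 forces $X_3=Ew^3\partial_z$, contrary to (4.9). Hence $E=0$. By weights, $C$ and $V$ do not occur in $L^+_{4,1}$, and (4.5)\* gives $F=0$. This is $\mathrm I_{10}$.

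**Case 4: Q4.** We may assume $ab\neq0$ and scale to $a=b=1$. The equations are

$$3C+2V+U=0,\qquad 3D+2U+V=0.$$

They exclude K5, give $X_3=0$ in type K2, and give $C=D$ in type K3. In types K1 and K4 and their exchanges, at most one coefficient survives, namely $E$ or $F$. It vanishes by (4.5) or its exchange. Thus $\mathrm I_{18}$ holds.

**Case 5: Q5 and Q6.** Up to a constant factor, (4.1) becomes, respectively,

$$80C+50V-50F-18D-24U-30E,\qquad 24C+10V+18F+6D+16U+6E.$$

On each of the planes K2, K3 and K4, this form and its exchange are linearly independent.

On K1 their common zeros are the multiples of $(D,U,E)=(45,-55,17)$ for Q5 and of $(19,3,-27)$ for Q6. At these two vectors, $\Lambda^+$ equals $-123125/14$ and $1477/2$, so the multiple is zero.

On K5, write $(C,D,E,F)=(7p^2,7q^2,4q^3/p,4p^3/q)$ and $m=p/q+q/p$. The sum and difference of the two equations give

$$
\begin{aligned}
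80(m^2-2)-89m&=(m^2-4)(5m-29)=0&&\text{for Q5},\\
8(m^2-2)+11m&=(m^2-4)(m+3)=0&&\text{for Q6}.
\end{aligned}
$$

Neither pair has a common root. Therefore $X_3=0$, which gives $\mathrm I_{19}$ and $\mathrm I_{20}$. This completes the proof of necessity.

**Sufficiency.** Under $\mathrm I_{01}$ every nonzero coefficient has negative weight, so all obstructions vanish. Under $\mathrm I_{05}$ the equations decouple, and each is linearizable. Conditions $\mathrm I_{19}$–$\mathrm I_{21}$ are covered by Theorem 2.1.

*Condition $\mathrm I_{03}$.* Let $Z(z)$ linearize the first equation, and let $w=\phi(z)=O(z^2)$ be the separatrix. The function $\eta=1/(w-\phi)$ satisfies $\dot\eta=(1+O(Z^2))\eta+b$.

Choose $m(Z)=1+O(Z^2)$ so that $X(m\eta)=m\eta+bm$. Since $m$ has no linear term, the equation $Zn'-n=-bm$ has a solution $n(Z)$. Then $W=1/(m\eta+n)$ satisfies $\dot W=-W$.

*Conditions $\mathrm I_{06}$ and $\mathrm I_{08}$.* These are centers, since they lie in $\mathrm F_{03}$ and $\mathrm F_{04}$. So one linearizing coordinate suffices. In $\mathrm I_{08}$ the equation for $w$ is autonomous.

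In $\mathrm I_{06}$ the line $z=0$ has cofactor $1+az+Cz^2-Dw^2$. Generically, multiplying $z$ by powers of the three lines found for $\mathrm F_{03}$ reduces this cofactor to $1$.

*Conditions $\mathrm I_{10},\mathrm I_{12},\mathrm I_{16}$.* We use the Darboux factors of [6]. Each system has the form

$$\dot z=z(1+K),\qquad \dot w=-w+mKw-\beta z^m,$$

and $\dot P=nKP$ for the polynomial $P$ in the table.

| | $K$ | $m$ | $\beta$ | $n$ | $P$ |
|---|---|---|---|---|---|
| $\mathrm I_{10}$ | $uw+Cz^2$ | 2 | $B$ | 2 | $1-2uw+(C-uB)z^2$ |
| $\mathrm I_{12}$ | $uw$ | 3 | $F$ | 3 | $1-3uw-uFz^3$ |
| $\mathrm I_{16}$ | $Uw^2$ | 2 | $B$ | 4 | $1-2Uw^2-4UBz^2w-UB^2z^4$ |

The linearizing coordinates are $zP^{-1/n}$ and $\big(w+\frac{\beta z^m}{m+1}\big)P^{-m/n}$.

*Condition $\mathrm I_{14}$.* We adapt a degree count from [6]. Put $f=1+bw+Dw^2$ and $p=z^3/f^2$. The field divided by $f$ is

$$Y=p(3+2Ff'p)\partial_p-(w+Ffp)\partial_w.$$

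For $\lambda\in\{0,1\}$ and a polynomial $q(w)$ of degree at most one, the equation $YP+(\lambda+pq)P=0$ has a formal solution

$$P_{\lambda,q}=w^\lambda+\sum_{m\ge1}p^mP_m(w).$$

Indeed, induction gives $\deg P_m\le m+\lambda$, so every divisor $3m+\lambda-j$ that occurs is positive.

The product $zf^{-2/3}P_{0,\,2Ff'/3}\,P_{1,0}$ is a first integral. If $W_0(w)$ linearizes $\dot w=-wf$, then $(W_0/w)\,P_{1,\,F(f-1)/w}$ is a linearizing coordinate. Hence the system is linearizable.

*Condition $\mathrm I_{18}$.* A generic member is reversible after scaling and has both axes invariant. It therefore has a first integral $zwh$ with $h(0)=1$. Since $\dot z/z-\dot w/w=2$, the functions $z\sqrt h$ and $w\sqrt h$ linearize it, as in [6]. ∎

## 5. Conclusion

The classification of weakly persistent isochronous centers of (1.1) follows from the two homogeneous classifications and formulas (4.1)–(4.9). It needs neither the center classification nor any decomposition of ideals. The sufficiency of the center conditions also reduces to a few normal forms. A computer-free proof of their necessity is obtained here only under the hypotheses of Proposition 3.2.
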